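# Rooftop envelopes from Kiselman's minimum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three theorems of Darvas and Rubinstein on envelopes. These are the Legendre formula for the Bremermann envelope, the $C^{1,1}$ estimate for subharmonic rooftop envelopes, and the Lipschitz, Laplacian and $C^{1,1}$ estimates for plurisubharmonic envelopes on compact Kähler manifolds. The last three estimates follow from one argument: take Kiselman's transform in each chart, glue by a maximum, and compare with the envelope. No Monge–Ampère equation or curvature computation is used. The argument also gives $C^{1,1}$ regularity on the ample locus of any big class.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n$. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta_\omega=\operatorname{tr}_\omega dd^c$. For a bounded upper semicontinuous (usc) function $f$ on $M$, set
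$$P(f)=\sup\{w:\ w\text{ is }\omega\text{-psh},\ w\le f\}.$$
The *rooftop envelope* of $f_0,f_1$ is $P(f_0,f_1)=P(\min\{f_0,f_1\})$.

### 1.1 Statements

Theorems A, B and C contain Theorems 2.1, 2.4 and 2.5 of [DR], respectively. The norms written $C^1$ and $C^2$ there are written $C^{0,1}$ and $C^{1,1}$ here.

Let $K\subset\mathbb R^k$ be bounded, open and convex, and let $v$ be a bounded function on $\partial K\times M$. Let $\mathcal F$ be the set of bounded functions $w$ on $K\times M$ such that

- $w(\operatorname{Re}\tau,z)$ is $\pi^*\omega$-psh on $(K+i\mathbb R^k)\times M$, where $\pi$ is the projection to $M$;
- $\limsup_{s\to s_0}w(s,z)\le v(s_0,z)$ for all $s_0\in\partial K$ and $z\in M$.

The *Bremermann envelope* is $\varphi=\sup\mathcal F$.

**Theorem A.** *Suppose that each $v_s=v(s,\cdot)$ is usc, and put $P_\sigma=P\big(\inf_{s\in\partial K}[v_s-\langle s,\sigma\rangle]\big)$ for $\sigma\in\mathbb R^k$. Then $\varphi$ is usc, and*
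$$\varphi(s,z)=\sup_{\sigma\in\mathbb R^k}\,[P_\sigma(z)+\langle s,\sigma\rangle],\qquad P_\sigma(z)=\inf_{s\in K}\,[\varphi(s,z)-\langle s,\sigma\rangle].$$

**Theorem B.** *Let $B_1$ be the unit ball of $\mathbb R^m$, and let $\|b_i\|_{C^{1,1}(B_1)}\le A$ for $i=0,1$. Let $u$ be the supremum of all subharmonic functions on $B_1$ below $\min\{b_0,b_1\}$. Then $\|u\|_{C^{1,1}(B_{1/2})}\le C(m)A$.*

Put $\|f\|_{C^{1\bar1}}=\|f\|_\infty+\|\Delta_\omega f\|_\infty$. A function for which this norm is finite is identified with its continuous representative.

**Theorem C.** *The following estimates hold.*

(i) $\|P(f)\|_{C^{0,1}}\le C(M,\omega,\|f\|_{C^{0,1}})$.

(ii) $\|P(f_0,f_1)\|_{C^{1\bar1}}\le C(M,\omega,\|f_0\|_{C^{1\bar1}},\|f_1\|_{C^{1\bar1}})$.

(iii) $\|P(f_0,f_1)\|_{C^{1,1}}\le C(M,\omega,\|f_0\|_{C^{1,1}},\|f_1\|_{C^{1,1}})$.

In [DR], Theorem A also assumes that $v$ is $\omega$-psh in $z$ and continuous in $s$. Theorem B is stated there on $B_{1/8}$, and C(iii) assumes that $[\omega]$ is integral.

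### 1.2 Previously known proofs

Theorem C is the deepest of the three. In [DR], part (i) uses the Aubin–Yau theorem, Berman's zero-temperature limit [B2] and Błocki's gradient estimate [Bł]. Parts (ii) and (iii) are reduced, through Theorem B, to the case of one obstacle, which is quoted from [B1, BD]. The best proofs I know for a general Kähler class follow one of two routes.

- **Monge–Ampère equations.** Berman [B2] solves $(\omega+dd^cu_\beta)^n=e^{\beta(u_\beta-f)}\omega^n$, proves a Laplacian estimate uniform in $\beta$, and shows that $u_\beta\to P(f)$. Tosatti [To] and Chu–Zhou [CZ] obtain $C^{1,1}$ regularity by adapting the real Hessian estimate of Chu–Tosatti–Weinkove (see [CTW1]). The paper [CZ] also covers Hermitian metrics. Tosatti deduces C(iii) for every Kähler class using the reduction in [DR].
- **Demailly's regularization.** Berman and Demailly [BD] combine Kiselman's transform with the curvature estimates of [De] for smoothing along an exponential map. Di Nezza and Trapani [DNT] repaired a gap in that argument and extended it to rooftops. This route bounds the Laplacian, but not the real Hessian.

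The proof of Theorem A in [DR] uses Kiselman's principle, following Ross and Witt Nyström [RWN]. It also uses the Bedford–Taylor theorem on negligible sets, a Fubini argument and harmonic barriers. These extra tools are known to be unnecessary when $K$ is an interval [DR]. See [DNR] for a recent version of that case on domains.

The proof of Theorem B in [DR] first estimates the distance from the ridge $\{b_0=b_1\}$ to the contact set. It then adapts Caffarelli's quadratic growth lemma [Ca] by a case analysis.

### 1.3 What is new, and what is borrowed

The main new step is Proposition 3, which gives all three parts of Theorem C, including the case of one obstacle. It rests on the following observation. A change of chart changes the size of a small analytic disc by a bounded factor. Kiselman's transform with parameter $\varepsilon$ turns that factor into an additive error $O(\varepsilon)$, however irregular the function is. The transforms taken in different charts can therefore be glued directly.

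This replaces both the Monge–Ampère theory in the first route and the regularization theorem in the second. It also makes Theorem C independent of Theorem B.

The individual ingredients are known. The transform is Kiselman's [K2]. Comparing it with the envelope to control the minimizing scale is an idea of [BD]. Gluing by maxima goes back to Richberg [Ri]; compare [BK]. Symmetric second differences of psh envelopes were used in [BT].

For Theorems A and B we shorten the known arguments. In A, we apply Kiselman's principle to each competitor and read semicontinuity off the resulting formula. This removes the three extra tools for every $K$. In B, we keep the classical nearest-contact-point argument [Ca], but a single mean value inequality replaces the ridge estimate and the growth lemma. The use of one-sided bounds on an obstacle is itself classical; see [Fr, Chapter 1].

Beyond textbook facts about convex functions, (pluri)subharmonic functions and the linear Laplacian, everything used is proved below.

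## 2. Preliminaries

We allow psh functions to be identically $-\infty$. The usc regularization of $P(f)$ is $\omega$-psh and lies below $f$, so $P(f)$ is itself $\omega$-psh. The definition gives
$$\inf f\le P(f)\le f,\qquad \|P(f)-P(g)\|_\infty\le\|f-g\|_\infty. \tag{1}$$

We include a proof of the minimum principle. Proving it by analytic discs is not new; compare [LP].

**Lemma 1** (Kiselman [K1]). *Let $I\subset\mathbb R^k$ be open and convex, and let $\Omega\subset\mathbb C^n$ be open. If $w(\operatorname{Re}\tau,z)$ is psh on $(I+i\mathbb R^k)\times\Omega$, then $q(z)=\inf_{s\in I}w(s,z)$ is psh.*

*Proof.* The function $q$ is usc, as an infimum of usc functions. Let $\overline D\subset\Omega$ be a closed disc in a complex line. Let $h$ be continuous on $\overline D$ and harmonic in $D$, with $q<h$ on $\partial D$. We must show that $q\le h$ in $D$.

Finitely many open sets $\{z\in\partial D:w(s_\nu,z)<h(z)\}$, with $s_\nu\in I$, cover $\partial D$. Take a subordinate partition of unity $\alpha_\nu$, and put $s(z)=\sum\alpha_\nu(z)s_\nu$. Since $w$ is convex in $s$, we have $w(s(z),z)<h(z)$ on $\partial D$.

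Extend $s$ harmonically to $D$. The extension takes values in the convex hull of the $s_\nu$ and is the real part of a holomorphic map. Thus $w(s(z),z)$ is usc on $\overline D$ and subharmonic in $D$. The maximum principle gives $q(z)\le w(s(z),z)\le h(z)$. ∎

Adding a local potential gives the same statement for $\omega$-psh functions.

**Lemma 2.** *Let $U$ be bounded and subharmonic on a ball in $\mathbb R^m$. Suppose that $D^2U\le H\cdot\mathrm{Id}$ as distributions, where $H\ge0$. Then $\|U\|_{C^{1,1}}\le C(H+\|U\|_\infty)$, where $C$ depends only on the ball.*

*Proof.* In any orthonormal coordinates,
$$H\ge\partial_1^2U=\Delta U-\sum_{i>1}\partial_i^2U\ge-(m-1)H.$$
This bounds the Hessian, and interpolation bounds the gradient. ∎

## 3. Proof of Theorem A

For $s\in\mathbb R^k$, put $\Phi(s,z)=\sup_\sigma[P_\sigma(z)+\langle s,\sigma\rangle]$.

**The first formula.** Each function $P_\sigma(z)+\langle s,\sigma\rangle$ belongs to $\mathcal F$, so $\Phi\le\varphi$ on $K\times M$.

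Conversely, let $w\in\mathcal F$. By Lemma 1, the function $w_\sigma=\inf_{s\in K}[w(s,\cdot)-\langle s,\sigma\rangle]$ is $\omega$-psh. It lies below $v_s-\langle s,\sigma\rangle$ for every $s\in\partial K$, so $w_\sigma\le P_\sigma$. Given $(s,z)\in K\times M$, let $\sigma$ be a subgradient at $s$ of the convex function $w(\cdot,z)$. Then
$$w(s,z)=w_\sigma(z)+\langle s,\sigma\rangle\le\Phi(s,z).$$
Hence $\varphi=\Phi$ on $K\times M$.

**Semicontinuity.** Let $|v|\le A$. By (1),
$$\Big|P_\sigma+\max_{s'\in\overline K}\langle s',\sigma\rangle\Big|\le A. \tag{2}$$
For $s\in K$ this gives $P_\sigma+\langle s,\sigma\rangle\le A-|\sigma|\operatorname{dist}(s,\partial K)$, whereas $P_0\ge-A$. So, locally in $s$, the supremum defining $\Phi$ can be restricted to a compact set of $\sigma$.

The function $P_\sigma(z)$ is usc in $z$ and, by (1), uniformly Lipschitz in $\sigma$. It is therefore jointly usc. A supremum of a jointly usc function over a compact parameter set is usc, so $\varphi$ is usc.

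**The second formula.** The inequality $\le$ follows from the first formula. For the converse, note that $tP_\sigma+(1-t)P_{\sigma'}$ is a competitor for $P_{t\sigma+(1-t)\sigma'}$ when $0\le t\le1$. So $\sigma\mapsto P_\sigma(z)$ is finite and concave.

Fix $\sigma$ and $z$, and let $-s_0$ be a supergradient of this function at $\sigma$. Then $\Phi(s_0,z)=P_\sigma(z)+\langle s_0,\sigma\rangle$. By (2), $\Phi(\cdot,z)=+\infty$ outside $\overline K$, so $s_0\in\overline K$. Let $s\in K$ tend to $s_0$ along a segment. Convexity of $\Phi(\cdot,z)$ gives
$$\inf_{s\in K}[\varphi(s,z)-\langle s,\sigma\rangle]\le\Phi(s_0,z)-\langle s_0,\sigma\rangle=P_\sigma(z).\qquad∎$$

## 4. Proof of Theorem B

Here $C$ denotes constants depending only on $m$. Put $f=\min\{b_0,b_1\}$. The usc regularization of $u$ is a competitor, so $u$ is subharmonic. Also $|u|\le A$.

The contact set $\Lambda=\{u=f\}$ is closed in $B_1$. Near a point outside $\Lambda$, a constant separates $u$ from $f$. The Poisson modification of $u$ on a small ball there is thus a competitor. Hence $u$ is harmonic off $\Lambda$.

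Let $x\in B_{1/2}\setminus\Lambda$ and $r=\min\{\operatorname{dist}(x,\Lambda),1/8\}$. We claim that
$$|D^2u(x)|\le CA,\qquad 0\le f(x)-u(x)\le CAr^2. \tag{3}$$
If $r=1/8$, this follows from $|u|,|f|\le A$ and the interior estimate for harmonic functions.

Otherwise choose $y\in\Lambda$ with $|x-y|=r$, and choose $i$ with $u(y)=b_i(y)$. Let $\ell$ be the tangent affine function of $b_i$ at $y$. On $B_{2r}(y)\subset B_1$ we have $u\le f\le b_i\le\ell+2Ar^2$. So
$$w=\ell+2Ar^2-u$$
is nonnegative and superharmonic there, and $w(y)=2Ar^2$. It is harmonic on $B_r(x)\subset B_{2r}(y)$. Therefore
$$w(x)=\frac1{|B_r|}\int_{B_r(x)}w\ \le\ \frac{2^m}{|B_{2r}|}\int_{B_{2r}(y)}w\ \le\ 2^{m+1}Ar^2.$$
The interior estimate for nonnegative harmonic functions gives $|D^2w(x)|\le Cr^{-2}w(x)$. Since $D^2u=-D^2w$ and $f-u\le w$, the claim follows.

By (3), $u$ is continuous on $B_{1/2}$. At each point of $B_{1/2}$ it is touched from above by a $C^2$ function whose Hessian there is at most $CA\cdot\mathrm{Id}$. Off $\Lambda$, use $u$ itself. At $y\in\Lambda$, use $\ell+\frac A2|\cdot-y|^2$.

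It follows that $u-\frac H2|x|^2$ is concave for every $H>CA$. Otherwise, on some segment, its difference from an affine function would have an interior minimum. The corresponding touching function would then have a local minimum with negative second derivative, which is impossible. Lemma 2 completes the proof. ∎

## 5. Proof of Theorem C

### 5.1 Averages along discs

Fix finitely many holomorphic charts $z_j$, each defined near a closed coordinate ball of radius $3$. Write $B_j(R)=\{|z_j|<R\}$, and arrange that the $B_j(1)$ cover $M$. Choose

- smooth functions $\rho_j$ near $\overline{B_j(3)}$ with $dd^c\rho_j=\omega$;
- cutoffs $\chi_j\in C_c^\infty(B_j(2))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j(1)$;
- a constant $N>0$ with $dd^c\chi_j\ge-N\omega$ for all $j$.

When working in one chart, we identify points with their coordinates.

Let $G$ be one of the groups $\{1\}$, $\{\pm1\}$, $S^1$, with its invariant probability measure $d\lambda$. Put $p=1$ if $G=\{1\}$, and $p=2$ otherwise. Averages over these groups will detect the gradient, the real Hessian and the complex Hessian, respectively.

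Let $\mathcal H$ be the set of holomorphic maps $\eta$ from the unit disc to $\mathbb C^n$ with $\eta(0)=0$ and $|\eta|\le1$. It is compact by Montel's theorem, and $|\eta(\zeta)|\le|\zeta|$ by Schwarz's lemma. For a usc function $g$ on $B_j(3)$, define
$$T^j_rg(x)=\sup_{\eta\in\mathcal H}\int_G g\big(x+\eta(r\lambda)\big)\,d\lambda,\qquad x\in B_j(2),\quad 0<r<1.$$
We need three properties.

**(T1)** *$T^j_rg$ is nondecreasing in $r$ and in $g$, and $T^j_rg\ge g$. If $g$ is psh, then $(\tau,x)\mapsto T^j_{e^{\operatorname{Re}\tau}}g(x)$ is psh on $\{\operatorname{Re}\tau<0\}\times B_j(2)$.*

Indeed, $\mathcal H$ is stable under $\eta\mapsto\eta(c\,\cdot)$ for $|c|\le1$. This proves the first sentence. It also shows that the function in the second sentence is the supremum over $\eta$ of the psh functions $\int_Gg(x+\eta(e^\tau\lambda))\,d\lambda$. By Fatou's lemma these integrals are jointly usc in $(\eta,\tau,x)$. Since $\mathcal H$ is compact, their supremum is usc, hence psh.

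**(T2)** *There is $L>1$, depending only on the charts, such that $T^k_{r/L}g\le T^j_rg$ on $B_j(2)\cap B_k(2)$ for every usc function $g$ on $M$.*

By compactness, choose $L$ so that for all $j,k$ and all $x\in B_j(2)\cap B_k(2)$, the $z_k$-ball of radius $1/L$ about $x$ lies in the $z_j$-ball of radius $1$ about $x$. Let $\gamma=x+\eta$ be a disc used in chart $k$, viewed as a map into $M$. By Schwarz's lemma, $\zeta\mapsto\gamma(\zeta/L)$ is one of the discs used in chart $j$. This proves (T2).

**(T3)** *If $g\in C^{p-1,1}(B_j(3))$ and $\eta\in\mathcal H$, then*
$$\Big|\int_Gg(x+\eta(r\lambda))\,d\lambda-g(x)\Big|\le\|g\|_{C^{p-1,1}}\,r^p.$$

For $p=1$ this follows from $|\eta(r\lambda)|\le r$. For $p=2$ we have $\int_G\lambda\,d\lambda=0$. So the holomorphic map $\zeta\mapsto\int_G\eta(\zeta\lambda)\,d\lambda$ vanishes to second order at $0$, and Schwarz's lemma bounds it by $|\zeta|^2$. Now apply Taylor's formula to $g$ at $x$.

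### 5.2 The key estimate

**Proposition 3.** *Let $f$ be continuous on $M$, and put $u=P(f)$ and $U_j=u+\rho_j$. Suppose there are $A>0$ and $\delta_0\in(0,1]$ such that*
$$T^j_\delta u\le f+A\delta^p\quad\text{on }B_j(2),\qquad\text{for all }j\text{ and all }0<\delta<\delta_0. \tag{4}$$
*Then, for all sufficiently small $h\in\mathbb C^n$,*
$$\int_GU_j(x+\lambda h)\,d\lambda\le U_j(x)+C|h|^p\qquad\text{for all }j\text{ and all }x\in B_j(1). \tag{5}$$
*The constant $C$ depends only on the data fixed in §5.1, on $A$, and on an upper bound for $\operatorname{osc}f$. It does not depend on $\delta_0$.*

*Proof.* Add a constant to $f$ so that $\min f=0$. Fix $0<\delta<\delta_0$, and put
$$F_j(x,r)=T^j_rU_j(x)-\rho_j(x),\qquad c=\max_j\|\rho_j\|_{C^{1,1}},\qquad\varepsilon=(A+2c)\delta^p.$$
By (T3) applied to $\rho_j$, we have $|F_j(\cdot,r)-T^j_ru|\le cr^p$. So for $0<r<\delta$, properties (T1), (4) and (T2) give
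$$u\le F_j(\cdot,r)\le f+\varepsilon,\qquad F_k(\cdot,r/L)\le F_j(\cdot,r)+\varepsilon, \tag{6}$$
wherever these functions are defined.

*Step 1: transform.* On $B_j(2)$, set
$$w_j(x)=\inf_{0<r<\delta}\Big[F_j(x,r)+\varepsilon\log\frac\delta r\Big]. \tag{7}$$
By (T1) and Lemma 1, applied in the variable $\log r$, the function $w_j$ is $\omega$-psh. Letting $r\to\delta$ gives $w_j\le f+\varepsilon$. Testing the infimum for $w_k$ at $r/L$ and using (6) gives
$$w_k\le w_j+a\varepsilon\quad\text{on }B_j(2)\cap B_k(2),\qquad\text{where }a=1+\log L. \tag{8}$$

*Step 2: glue.* Define on $M$
$$w(x)=\max\{w_j(x)+a\varepsilon\chi_j(x):\ j\text{ such that }x\in B_j(2)\}.$$
Near a given point $x_0$, the indices $j$ with $x_0\notin B_j(2)$ can be omitted. To see this, choose $k$ with $x_0\in B_k(1)$. Near $x_0$ we have $\chi_j=0$ and $\chi_k=1$. By (8), with $j$ and $k$ exchanged, the $k$-th term dominates the $j$-th wherever the latter is defined.

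Thus $w$ is locally a maximum of finitely many $(1+t)\omega$-psh functions, where $t=aN\varepsilon$. So $w$ is $(1+t)\omega$-psh. Moreover $w\le f+(1+a)\varepsilon$.

*Step 3: compare with the envelope.* The function
$$\frac{w-(1+a)\varepsilon}{1+t}$$
is $\omega$-psh and lies below $f/(1+t)\le f$. Hence it lies below $u$. On $B_j(1)$ we have $w_j+a\varepsilon\le w$, and therefore
$$w_j\le(1+t)u+\varepsilon\le u+C_0\varepsilon,\qquad\text{where }C_0=1+aN\operatorname{osc}f. \tag{9}$$

*Step 4: undo the transform.* Put $\kappa=e^{-C_0-1}$, and let $x\in B_j(1)$. For $r\le\kappa\delta$, the bracket in (7) is at least $u(x)+(C_0+1)\varepsilon$. By (9), these values of $r$ do not affect the infimum. For $\kappa\delta\le r<\delta$, the bracket is at least $F_j(x,\kappa\delta)$. Hence $F_j(x,\kappa\delta)\le w_j(x)\le u(x)+C_0\varepsilon$, that is,
$$T^j_{\kappa\delta}U_j(x)\le U_j(x)+C_0(A+2c)\delta^p.$$
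Given $0<|h|<\kappa\delta_0$, take $\delta=|h|/\kappa$ and $\eta(\zeta)=\zeta h/|h|$. This gives (5) with $C=C_0(A+2c)\kappa^{-p}$. ∎

### 5.3 The three estimates

In each case (1) bounds $\|u\|_\infty$, so it suffices to bound the relevant derivatives of $U_j$ on $B_j(1)$.

**Proof of C(i).** Take $G=\{1\}$. By (T1) and (T3),
$$T^j_\delta u\le T^j_\delta f\le f+A\delta,$$
with $A$ controlled by $\|f\|_{C^{0,1}}$. Then (5) says that $U_j(x+h)-U_j(x)\le C|h|$ for small $h$. This is the Lipschitz bound. ∎

**Proof of C(iii).** Take $G=\{\pm1\}$ and $f=\min\{f_0,f_1\}$. For $i=0,1$,
$$T^j_\delta u\le T^j_\delta f_i\le f_i+A\delta^2,$$
with $A$ controlled by the $C^{1,1}$ norms of $f_0$ and $f_1$. Taking the minimum over $i$ gives (4). Then (5) says that
$$U_j(x+h)+U_j(x-h)-2U_j(x)\le2C|h|^2.$$
Divide by $|h|^2$ and let $h\to0$ in a fixed direction. We obtain $D^2U_j\le2C\cdot\mathrm{Id}$ as distributions. Since $U_j$ is subharmonic, Lemma 2 applies. ∎

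**Proof of C(ii).** We prove that $0\le\omega+dd^cu\le C\omega$, where $u=P(f_0,f_1)$. This bound passes to uniform limits. The heat semigroup of $\Delta_\omega$ approximates each $f_i$ uniformly by smooth functions without increasing its $C^{1\bar1}$ norm. By (1), we may therefore assume that the $f_i$ are smooth.

Take $G=S^1$, and let $b=\max_i\|\Delta_\omega f_i\|_\infty$. Choose $A$ so that $(n+b)\omega\le A\,dd^c|z_j|^2$ on each $B_j(3)$. Fix $i$, $j$ and $x_0\in\overline{B_j(2)}$. We claim that
$$T^j_\delta u(x)\le f_i(x)+A\delta^2 \tag{10}$$
for all $x\in B_j(2)$ near $x_0$ and all small $\delta$.

If $u(x_0)<f_i(x_0)$, a constant separates $u$ from $f_i$ near $x_0$, and (10) follows.

If $u(x_0)=f_i(x_0)$, the smooth function $f_i+\rho_j$ touches the psh function $U_j$ from above at $x_0$. The sub-mean value inequality on small circles gives $\omega+dd^cf_i\ge0$ at $x_0$. This form has trace at most $n+b$, so it is at most $(n+b)\omega$ there. By continuity, near $x_0$,
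$$dd^cf_i\le(n+b)\omega\le A\,dd^c|z_j|^2.$$
For $x$ near $x_0$, the function $\zeta\mapsto f_i(x+\eta(\zeta))-A|\eta(\zeta)|^2$ is therefore superharmonic on a small disc that does not depend on $x$ or $\eta$. Its mean value inequality gives $T^j_\delta f_i(x)\le f_i(x)+A\delta^2$. Since $u\le f_i$, this proves (10).

By compactness, there is $\delta_0>0$ such that (10) holds for all $i$, $j$, $x\in B_j(2)$ and $\delta<\delta_0$. Taking the minimum over $i$ gives (4). Divide (5) by $|h|^2$ and let $h\to0$ in a fixed direction. The normalized circle averages converge as distributions to the Levi form in that direction. Hence $0\le dd^cU_j\le C\,dd^c|z_j|^2$ on $B_j(1)$, with $C$ independent of $\delta_0$. ∎

The same proofs apply to any finite number of obstacles, with constants independent of that number.

## 6. Big classes

The proof of Proposition 3 assumed no continuity of $u$, and it used the positivity of the class only in Step 3. This gives an extension at little cost.

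Let $\theta$ be a smooth closed real $(1,1)$-form on $M$ whose class is *big*. This means that $\theta+dd^c\psi$ dominates a positive multiple of $\omega$ for some $\theta$-psh function $\psi\not\equiv-\infty$. The *ample locus* is the set of points near which some such $\psi$ is smooth. Define $P_\theta$ in the same way as $P$, using $\theta$-psh functions.

**Theorem D.** *If $f_0,f_1\in C^{1,1}(M)$, then $u=P_\theta(f_0,f_1)$ is locally $C^{1,1}$ on the ample locus.*

For one smooth obstacle, this is known for classes of big line bundles [B1] and for nef and big classes [CTW2]. For arbitrary big classes, [DNT] bounds the Laplacian. I have not found the general $C^{1,1}$ statement in the literature.

*Proof.* Put $f=\min\{f_0,f_1\}$, normalized so that $\min f=0$, and fix a point of the ample locus. After rescaling $\omega$, choose $\psi\le0$ such that $\theta+dd^c\psi\ge\omega$ on $M$ and $\psi\ge-R$ on a neighbourhood $V$ of the point. Then $\psi\le u\le f$.

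Take $G=\{\pm1\}$, and let the $\rho_j$ be local potentials of $\theta$. Condition (4) holds as in the proof of C(iii). Inequalities (6) and Steps 1 and 2 remain valid when the functions take the value $-\infty$. They give a $(\theta+t\omega)$-psh function $w\le f+(1+a)\varepsilon$.

In Step 3, use the competitor
$$\frac{w-(1+a)\varepsilon+t\psi}{1+t},$$
which is $\theta$-psh and lies below $f$. This gives $w_j\le u+C_0\varepsilon$ on $V\cap B_j(1)$, now with $C_0=1+aN(\operatorname{osc}f+R)$. Step 4 is pointwise, so (5) holds on $V\cap B_j(1)$. Lemma 2 concludes the proof as in C(iii). ∎
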